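\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathscr{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Local rigidity of Wasserstein spaces]{Local, projective and infinitesimal rigidity of Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

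\begin{abstract}
We prove that a complete Riemannian manifold of dimension at least two is determined by any non-empty open subset of its $L^p$ Wasserstein space, $1<p<\infty$, and that every isometry between connected open subsets of such spaces extends to a global one. More generally, we classify the homeomorphisms between connected open subsets which preserve unparametrized geodesics. Unless $p=2$ and the manifold has a Euclidean factor, they are push-forwards by homotheties. For closed manifolds we also prove that the curvature of Otto's metric at a single smooth positive measure determines the manifold and the measure.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold with distance $d$, and let $1<p<\infty$. The \emph{Wasserstein space} $\Prob_p(M)$ consists of the Borel probability measures on $M$ with finite $p$-th moment. Its metric is
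\[
W_p(\mu,\nu)=\Big(\inf_\pi\int_{M\times M}d^p(x,y)\,d\pi(x,y)\Big)^{1/p},
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$.

An isometry $f:M\to N$ induces the isometry $f_\#:\Prob_p(M)\to\Prob_p(N)$. Kloeckner \cite{Klo} began the study of the converse and found that it fails for $p=2$ over Euclidean spaces. To see why, write $M=M_0\times\E^k$, where $M_0$ has no Euclidean factor. Let $\bary(\mu)\in\E^k$ be the barycentre of the Euclidean marginal of $\mu$, and let $\mu^0$ be the translate of $\mu$ with barycentre $0$. We identify $\mu$ with the pair $(\bary(\mu),\mu^0)$. Expanding the square gives
\begin{equation}\label{split}
W_2^2(\mu,\nu)=|\bary(\mu)-\bary(\nu)|^2+W_2^2(\mu^0,\nu^0),
\end{equation}
cf.\ \cite{Klo,CGKS}. Hence the homeomorphism
\[
\Psi_A(\beta,\mu^0):=(A\beta,\mu^0),\qquad A\in GL(k),
\]
is an isometry of $\Prob_2(M)$ whenever $A\in O(k)$.

That all isometries are push-forwards was proved for $p=2$ in negative curvature \cite{BK} and in positive curvature \cite{San}, and for general $p$ over compact rank one symmetric spaces \cite{San} and over tori and spheres \cite{GTV2}. For $p\ne2$ it also holds over Euclidean spaces \cite{GTV1}. Lenze \cite{Len} then settled the case $p=2$ for all complete Riemannian manifolds: $\Prob_2(M)$ determines $M$, and unless $M$ is a line, its isometries are the maps $f_\#\circ\Psi_A$ with $A\in O(k)$. For recent results on normed spaces and on generic compact metric spaces see \cite{BSTV1,BSTV2}.

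These theorems concern maps defined on the whole Wasserstein space, and the usual first step is to recognize the set of Dirac masses, which is a copy of $M$. They leave open whether $M$ can be seen in the geometry of $\Prob_p(M)$ anywhere else, and how much of the metric is needed to see it. Our first result says that every open set suffices, however small and however far from the Dirac masses.

\begin{introthm}\label{A}
Let $M,N$ be complete connected Riemannian manifolds with $\dim M\ge2$, let $1<p<\infty$, and let $U\subset\Prob_p(M)$ be non-empty, open and connected. Every isometry of $U$ onto an open subset of $\Prob_p(N)$ extends uniquely to an isometry $\Prob_p(M)\to\Prob_p(N)$. The extension is $f_\#$ if $p\neq2$, and $f_\#\circ\Psi_A$ with $A\in O(k)$ if $p=2$, where $f:M\to N$ is an isometry.
\end{introthm}

This is an analogue of Mankiewicz's extension theorem for normed spaces \cite{Man}, although the manifolds are not assumed analytic or simply connected. For $p=2$ and $U=\Prob_2(M)$ it gives the three main theorems of \cite{Len} in dimension at least two.

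Our main result dispenses with the distances as well. A \emph{local geodesic} in a metric space is a curve on an open interval which is locally minimizing and has constant positive speed. A \emph{pregeodesic} is a local geodesic composed with a homeomorphism of intervals. A homeomorphism $\Phi$ between open subsets of metric spaces is \emph{projective} if $\Phi$ and $\Phi^{-1}$ take pregeodesics to pregeodesics.

Push-forwards by \emph{homotheties}, that is, by bijections multiplying all distances by a constant, are projective. For $p=2$ so are all the maps $\Psi_A$. On $\Prob_2(\E^m)$ there are in addition the \emph{fractional linear maps}
\begin{equation}\label{frac}
(\beta,\mu^0)\longmapsto\Big(\frac{A\beta+c}{\ell(\beta)},\ \frac{\mu^0}{\ell(\beta)}\Big),\qquad\text{defined where }\ell(\beta)>0 .
\end{equation}
Here $(\beta,1)\mapsto(A\beta+c,\ell(\beta))$ is the restriction of a linear automorphism of $\R^{m+1}$, and $\mu^0/\lambda$ is the image of $\mu^0$ under $x\mapsto x/\lambda$. There are no further examples.

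\begin{introthm}\label{B}
Let $M,N$ be complete connected Riemannian manifolds with $m=\dim M\ge2$, and let $1<p,q<\infty$. Let $\Phi:U\to V$ be a projective homeomorphism between non-empty connected open sets $U\subset\Prob_p(M)$ and $V\subset\Prob_q(N)$. Then $p=q$ and $\Phi=f_\#\circ\Psi|_U$, where $f:M\to N$ is a homothety and
\begin{enumerate}[(i)]
\item $\Psi=\Id$, if $p\ne2$ or $M$ has no Euclidean factor;
\item $\Psi=\Psi_A$ with $A\in GL(k)$, if $p=2$ and $0<k<m$;
\item $\Psi$ is fractional linear, if $p=2$ and $M=\E^m$.
\end{enumerate}
Conversely, all these maps are projective.
\end{introthm}

The geodesics of a manifold do not in general determine its metric up to scale: think of projective transformations of the sphere, of flat tori, or of rescaling one factor of a product. By Theorem~\ref{B}, the geodesics in any open subset of its Wasserstein space do. In particular, for closed $M$ every projective transformation of $\Prob_p(M)$ comes from an isometry of $M$. This may be compared with the projective Lichnerowicz--Obata theorem \cite{Mat}, in which the round sphere is an exception. Theorem~\ref{B} fails for the real line (Remark~\ref{line}), and we do not treat local isometries in dimension one.

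Our last result replaces the open set by a single point. Let $M$ be closed and let $\mu$ have a smooth positive density. In Otto's Riemannian description of $\Prob_2(M)$ \cite{Otto}, the smooth tangent vectors at $\mu$ form the space $T_\mu=C^\infty(M)/\R$, with inner product $\int\langle\nabla\varphi,\nabla\chi\rangle\,d\mu$. Lott \cite{Lott} showed that the sectional curvature of the plane spanned by an orthonormal pair $\varphi,\chi$ is
\begin{equation}\label{curv}
K_\mu(\varphi,\chi)=\int_M\langle R(\nabla\varphi,\nabla\chi)\nabla\chi,\nabla\varphi\rangle\,d\mu+3\big\|(1-\Pi)\nabla_{\nabla\chi}\nabla\varphi\big\|^2_{L^2(\mu)},
\end{equation}
where $\Pi$ is the orthogonal projection in $L^2(\mu)$ onto the closure of the gradient fields.

\begin{introthm}\label{C}
Let $M,N$ be closed connected Riemannian manifolds of dimension at least two, and let $\mu,\nu$ be probability measures on them with smooth positive densities. Let $T:T_\mu\to T_\nu$ be a linear bijection preserving the inner product and the sectional curvature. Then there is an isometry $f:M\to N$ such that $f_\#\mu=\nu$ and $T=\pm(f^{-1})^*$.
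\end{introthm}

\vspace{0.5em}
\noindent\textbf{Structure of the paper.}
Section~2 collects facts about affine maps and Wasserstein geodesics. Section~3 shows that a projective map preserves the number of atoms of a measure. The idea of counting atoms by two-sided geodesics, and of then passing from empirical measures to $M^n$, is due to Lenze \cite{Len}.

The orbifold coverings and de Rham decompositions used in \cite{Len} are not available for a map defined on a small open set. Section~4 instead constructs smooth lifts to open subsets of $M^n$ from the way atoms split. Section~5 lets $n$ tend to infinity. An atom of mass $1/n$ can travel a distance of order $n^{1/p}$ without leaving $U$, so in the limit the lifts see all of $M$. It follows that $\Phi$ pushes each measure forward by an affine map which depends only on the barycentre. In Section~6, cyclical monotonicity forces these affine maps to be homotheties, and Theorems~\ref{A} and~\ref{B} follow.

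Section~7 is independent of the others. It proves Theorem~\ref{C} by recovering $M$ from the Jacobi operators at $\mu$, taken modulo compact operators.

\section{Preliminaries}

Manifolds are smooth and without boundary. Geodesics in a Wasserstein space are minimizing and have constant speed. Geodesics in a manifold need not be minimizing. We write $\log_x$ for the local inverse of $\exp_x$, and $x+v$ for the translate of $x\in M_0\times\E^k$ by $v\in\E^k$.

\subsection{Affine maps}

A smooth map $F$ between Riemannian manifolds is \emph{affine} if $\nabla dF=0$. The gradient flow of a non-constant affine function on a complete connected manifold splits off a line. Therefore
\begin{equation}\label{noaff}
\text{every affine function on $M_0$ is constant.}
\end{equation}

Let $\ell$ be a positive affine function on an open subset $O$ of a Riemannian manifold. We call a smooth map $F$ from $O$ to a complete Riemannian manifold \emph{$\ell$-affine} if
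\begin{equation}\label{P}
\nabla dF(X,Y)=\psi(X)\,dF(Y)+\psi(Y)\,dF(X),\qquad \psi:=-d\ell/\ell .
\end{equation}
If $\pi$ is affine, then $F\circ\pi$ is $(\ell\circ\pi)$-affine. Along a geodesic $\gamma$, equation \eqref{P} says that $\ell^2dF(\dot\gamma)$ is parallel. Integrating, we get
\begin{equation}\label{exp}
F(\exp_xv)=\exp_{F(x)}\Big(\frac{\ell(x)}{\ell(\exp_xv)}\,dF_x(v)\Big)
\end{equation}
as long as the geodesic stays in $O$. In particular, two $\ell$-affine maps on a connected open set coincide if they have the same $1$-jet at one point. We refer to this as \emph{unique continuation}.

\subsection{Wasserstein geodesics}

We use two standard facts \cite[Theorem 5.10 and Corollary 7.22]{Vil}. First, the support of an optimal plan is \emph{cyclically monotone}: any cyclically indexed finite family of its points $(x_i,y_i)$ satisfies $\sum d^p(x_i,y_i)\le\sum d^p(x_{i+1},y_i)$. Second, every geodesic $(\mu_t)_{t\in[0,1]}$ in $\Prob_p(M)$ has the form $\mu_t=(e_t)_\#\Lambda$. Here $\Lambda$ is a probability measure on the minimizing geodesics of $M$, $e_t$ is evaluation at time $t$, and all the plans $(e_s,e_t)_\#\Lambda$ are optimal. The next lemma is the well-known non-crossing property.

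\begin{lemma}\label{cross}
If $\mu_s$ is purely atomic for some $s\in(0,1)$, then $\Lambda=\sum_ia_i\delta_{\gamma_i}$, and the points $\gamma_i(t)$ are pairwise distinct for each $t\in(0,1)$.
\end{lemma}

\begin{proof}
Suppose that $\gamma,\eta\in\supp\Lambda$ have lengths $a,b$ and meet at a time $t\in(0,1)$. Then
\begin{align*}
a^p+b^p&\le d^p(\gamma(0),\eta(1))+d^p(\eta(0),\gamma(1))\\
&\le(ta+(1-t)b)^p+(tb+(1-t)a)^p\le a^p+b^p .
\end{align*}
Thus $a=b$, and the concatenation of $\gamma|_{[0,t]}$ and $\eta|_{[t,1]}$ is minimizing. It has no corner, so $\gamma=\eta$. Hence $e_t$ is injective on $\supp\Lambda$ for all $t\in(0,1)$, which implies both claims.
\end{proof}

We need three sources of geodesics. Call a closed ball \emph{small} if it lies in an open strongly convex set $B'$ on which all the functions $d(\cdot,y)$, $y\in B'$, are convex. Every point is the centre of a small ball.

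\begin{lemma}\label{test}
Let $\nu\in\Prob_p(M)$.
\begin{enumerate}[(i)]
\item Let $x_1,\dots,x_n$ be distinct isolated points of $\supp\nu$, with masses $a_i$, and let $\nu_y$ be obtained by moving each $x_i$ to $y_i$. For $y,y'\in M^n$ near $x$,
\[W_p^p(\nu_y,\nu_{y'})=\textstyle\sum_ia_i\,d^p(y_i,y_i').\]
\item Let $o\in M$ and $\rho=d(o,\cdot)$. For $h\in C_c^\infty((0,\inj(o)))$ with $|h'|<1$, put $\nu^h=\exp(h(\rho)\nabla\rho)_\#\nu$. Then
\[W_p(\nu^{h_1},\nu^{h_2})=\|(h_1-h_2)\circ\rho\|_{L^p(\nu)}.\]
\item Let $\supp\nu$ lie in the disjoint union of a closed set $C$ and finitely many small balls $B_j$. Let $\varphi_j$ be smooth, convex and without critical points near $B_j$. Define a vector field $X$ by $X=0$ on $C$ and $|X|^{p-2}X=\nabla\varphi_j$ on $B_j$. Then $t\mapsto\exp(tX)_\#\nu$ is a geodesic on some interval $[0,\epsilon]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The obvious plan sends each point of $\supp\nu_y$ to a nearest point of $\supp\nu_{y'}$, so it is optimal.

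(ii) Transport along the radial geodesics gives the upper bound. For the lower bound, push both measures to $\R$ by the $1$-Lipschitz function $\rho$. The results are the images of $\rho_\#\nu$ under the increasing maps $\Id+h_1$ and $\Id+h_2$, and monotone plans on the line are optimal.

(iii) Fix a small $t>0$. Put $u=pt^{p-1}\varphi_j$ on $B_j$ and $u=0$ on $C$. Let $x\in\supp\nu$ and $y=\exp_x(tX)$. We claim that $x$ minimizes $d^p(\cdot,y)+u$ on $C\cup\bigcup B_j$. If $x\in B_j$, this function is convex on $B_j$ and has a critical point at $x$. If $x\in C$, it is minimal on $C$ at $x=y$. On the pieces not containing $x$, the term $d^p(\cdot,y)$ is bounded below by a positive constant, whereas $u$ and $d^p(x,y)$ tend to $0$ uniformly with $t$. This proves the claim.

The integral of $u(x)$ is the same for all couplings of $\nu$ and $\exp(tX)_\#\nu$. So the claim shows that $(\Id,\exp(tX))_\#\nu$ is optimal. Its marginals are therefore at distance $t\|X\|_{L^p(\nu)}$, and the curve joining them is $\|X\|_{L^p(\nu)}$-Lipschitz.
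\end{proof}

\section{Preservation of the number of atoms}

Let $D_{ij}=\{x\in M^n:x_i=x_j\}$, $i\ne j$, be the \emph{diagonals} of $M^n$, and let $M^n_*$ be the complement of their union. For positive weights $a=(a_1,\dots,a_n)$ of sum one, put
\[
J_a(x)=\textstyle\sum_ia_i\delta_{x_i},\qquad \Delta(a)=J_a(M^n_*).
\]
The map $J_a$ is proper, so $\Delta(a)$ is the quotient of $M^n_*$ by the free action of the permutations preserving $a$. Thus $\Delta(a)$ is a manifold covered by $M^n_*$. By Lemma~\ref{cross} and connectedness, a local geodesic which meets $\Delta(a)$ is contained in $\Delta(a)$. Together with Lemma~\ref{test}(i), this shows that \emph{the local geodesics meeting $\Delta(a)$ are exactly the images under $J_a$ of the non-constant geodesics of $M^n_*$}.

\begin{proposition}\label{atoms}
Let $\Phi:U\to V$ be as in Theorem~\ref{B}. Then $\dim N=\dim M$, and $|\supp\Phi(\mu)|=|\supp\mu|$ in $\mathbb N\cup\{\infty\}$ for all $\mu\in U$.
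\end{proposition}

\begin{proof}
Let $E(\mu)$ be the union of the local geodesics in $U$ passing through $\mu$. Let $\rk(\mu)$ be the supremum of all $l$ for which there is a continuous injection $[0,1]^l\to E(\mu)$. With the same definition in $V$, we have $\rk(\Phi(\mu))=\rk(\mu)$. We claim that
\[
\rk(\mu)=\dim M\cdot|\supp\mu| .
\]
If $\mu\in\Delta(a)$, then $E(\mu)$ is a neighbourhood of $\mu$ in $\Delta(a)$, and the claim follows from invariance of domain. If $\supp\mu$ is infinite and discrete, Lemma~\ref{test}(i) provides cubes of every dimension in $E(\mu)$. Finally, let $o$ be an accumulation point of $\supp\mu$. Then $\rho=d(o,\cdot)$ takes infinitely many values in $(0,\inj(o))$ on $\supp\mu$. The functions $h\circ\rho$ therefore span an infinite-dimensional subspace of $L^p(\mu)$, and Lemma~\ref{test}(ii) provides the cubes.

The set $U$ contains measures with exactly $n$ atoms for all large $n$. So $\dim N$ divides $n\dim M$ for all large $n$, and hence divides $\dim M$. By symmetry the dimensions agree, and the proposition follows.
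\end{proof}

\section{Lifts to configuration spaces}

\subsection{Projective maps of manifolds}

Regularity theorems for maps preserving geodesics go back to Brickell \cite{Bri}. We prove the version we need.

\begin{lemma}\label{smooth}
A projective homeomorphism $F$ between open subsets of Riemannian manifolds of dimension at least three is a diffeomorphism.
\end{lemma}

\begin{proof}
We work in a convex ball whose image lies in a convex ball, so that $F$ maps segments onto segments. Let $y=F(x)$. Taking initial directions of segments, $F$ induces an odd homeomorphism $h_x$ between the unit spheres at $x$ and at $y$.

Given a unit vector $w$ at $x$, choose a small ball $K$ with $x\in\partial K$ and inner normal $w$. The set $F(K)$ is compact and convex, and $y$ lies on its boundary. Take points $y_j\notin F(K)$ converging to $y$, and nearest points $y_j'\in F(K)$. By the first variation formula, the direction from $y_j'$ to $y_j$ makes an angle of at least $\pi/2$ with every segment from $y_j'$ into $F(K)$. In the limit we find a unit vector $w'$ with $\langle w',\log_yF(K)\rangle\subset[0,\infty)$.

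Hence $h_x$ maps the closed hemisphere centred at $w$ into the one centred at $w'$. Being odd, it maps equators into equators. The same holds for its inverse, so $h_x$ induces a collineation of real projective spaces of dimension at least two. By the fundamental theorem of projective geometry, $h_x$ is induced by a linear map. In particular it is smooth.

Write $\theta_x=\log_x/|\log_x|$. Given $z$, choose nearby points $x,x'$ such that the segments $[x,z]$ and $[x',z]$ are not tangent at $z$. Their images are not tangent at $F(z)$, so $(\theta_{F(x)},\theta_{F(x')})$ is an immersion near $F(z)$. Its composition with the continuous map $F$ is the smooth map $(h_x\circ\theta_x,h_{x'}\circ\theta_{x'})$. Thus $F$ is smooth near $z$. The same argument applies to $F^{-1}$.
\end{proof}

\begin{lemma}\label{product}
Let $\dim M=\dim N=m$ and $n\ge m+2$. Let $F$ be a projective homeomorphism between open subsets of $M^n$ and $N^n$. Then the function $\ell=|\det dF|^{-1/(mn+1)}$ is affine, and $F$ is $\ell$-affine.
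\end{lemma}

\begin{proof}
By Lemma~\ref{smooth} we may pull back the Levi-Civita connection of $N^n$. Two torsion-free connections with the same unparametrized geodesics differ by $\psi(X)Y+\psi(Y)X$ for some one-form $\psi$; see \cite[\S40]{Eis}. Taking the trace gives $d\log|\det dF|=(mn+1)\psi$. So \eqref{P} holds, and it remains to show that $\nabla d\ell=0$. The pulled back curvature tensor is
\begin{equation}\label{weyl}
\bar R(X,Y)Z=R(X,Y)Z+Q(X,Z)Y-Q(Y,Z)X,
\end{equation}
where $Q=\nabla\psi-\psi\otimes\psi=-\nabla d\ell/\ell$.

Let $X$ be tangent to one factor of $M^n$, and let $Z$ be arbitrary. The endomorphism $Y\mapsto\bar R(X,Y)Z$ annihilates a non-zero vector in each factor of $N^n$: take the component of $X$ in that factor, or any vector if this component is zero. So its kernel has dimension at least $n$. By \eqref{weyl} it differs from $Q(X,Z)\Id$ by an endomorphism of rank at most $m+1<n$. Hence $Q(X,Z)=0$, and so $Q=0$.
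\end{proof}

\subsection{Equivariant lifts}\label{setup}

Finitely supported measures with rational weights are dense in $\Prob_p(M)$. Until the proof of Theorem~\ref{B} in Section~6, we restrict $\Phi$ and assume that
\[
U=B_r(\mu)
\]
is an open ball about such a measure. Put $J_n(x)=\frac1n\sum_i\delta_{x_i}$. Write $\mu=J_{n_0}(z)$, where each entry of $z$ occurs at least twice, $n_0\ge m+2$, and $2\diam(\supp\mu)^p<n_0r^p$. From now on $n$ always denotes a multiple of $n_0$. Let $\iota:M^n\to M^{sn}$ be the repetition map $x\mapsto(x,\dots,x)$, and let $z^n\in M^n$ be the repetition of $z$. Set
\[
O_n=J_n^{-1}(U),\qquad O_n^*=O_n\cap M^n_* .
\]

By Birkhoff's theorem, optimal transport between $J_n(x)$ and $J_n(y)$ is realized by a permutation. So $O_n$ is the union of the $r$-balls about the permutations of $z^n$ in the metric $(\frac1n\sum d^p(x_i,y_i))^{1/p}$. A transposition moves each of these centres by less than $r$, hence $O_n$ is connected. The diagonals have codimension $m\ge2$, so $O_n^*$ is connected too.

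Nearby points of $O_n^*$ lie on a common geodesic. By Section~3, $\Phi\circ J_n$ therefore maps $O_n^*$ into a single set $\Delta(a')\subset\Prob_q(N)$, where $a'$ has $n$ entries. A \emph{lift} is a continuous map $F$ from an open subset of $O_n$ to $N^n$ with
\[
J_{a'}\circ F=\Phi\circ J_n .
\]
Near each point of $O_n^*$ lifts exist, and they are unique up to permutations. They are locally injective, hence open, and locally projective. By Lemma~\ref{product}, the formula
\begin{equation}\label{det}
|\det dF|=\ell_n^{-(mn+1)}
\end{equation}
defines an $S_n$-invariant positive affine function $\ell_n$ on $O_n^*$, and all lifts are $\ell_n$-affine there.

\begin{lemma}\label{extend}
The function $\ell_n$ extends to a positive affine function on $O_n$. Near every point of $O_n$ there is an $\ell_n$-affine lift which is a local diffeomorphism.
\end{lemma}

\begin{proof}
Let $B\subset O_n$ be an open convex ball, $x\in B\cap O_n^*$, and $F$ a lift near $x$. Since the diagonals have codimension at least two, the points $w\in B$ for which $[x,w]\subset O_n^*$ are dense in $B$. At these points $\ell_n(w)=\ell_n(x)+d\ell_n(\log_xw)$. The right-hand side is smooth on $B$, so it extends $\ell_n$ to a non-negative affine function on $B$. At a zero its differential would vanish, and then it would vanish identically. So it is positive.

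Now define $\hat F$ on $B$ by the right-hand side of \eqref{exp}. Continuing $F$ along the segments $[x,w]\subset O_n^*$ shows that $J_{a'}\circ\hat F=\Phi\circ J_n$ on a dense subset, hence on $B$. Thus $\hat F$ is a smooth lift. It satisfies \eqref{P} and \eqref{det} on $B\cap O^*_n$, and by continuity on $B$.
\end{proof}

\begin{proposition}\label{lift}
There are $S_n$-equivariant $\ell_n$-affine local diffeomorphisms $F^n:O_n\to N^n$ such that
\[
J_n\circ F^n=\Phi\circ J_n\qquad\text{and}\qquad F^{sn}\circ\iota=\iota\circ F^n .
\]
\end{proposition}

\begin{proof}
We first match the atoms of $\nu$ with those of $\Phi(\nu)$, where $\nu=J_n(x)\in U$. After repetition we may assume that each entry of $x$ occurs at least twice. Let $F$ be a lift near $x$ as in Lemma~\ref{extend}.

By Proposition~\ref{atoms} and \eqref{exp}, $dF_x$ maps the union of the tangent spaces of the diagonals through $x$ onto the corresponding union at $F(x)$. It therefore maps these subspaces bijectively to one another. By \eqref{exp} again, $F$ maps each diagonal through $x$ locally onto a diagonal through $F(x)$.

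Say that a diagonal $D_{ij}$ through $x$ \emph{belongs} to the atom $x_i$. Three distinct diagonals intersect in codimension $2m$ exactly when they have the form $D_{ij},D_{jh},D_{ih}$. Two distinct diagonals belong to the same atom exactly when they are linked by a chain of such triples. So $F$ induces an injection
\[
f_\nu:\supp\nu\to\supp\Phi(\nu),
\]
which is a bijection by Proposition~\ref{atoms}.

This bijection can be described without $F$. Perturb slightly the entries of $x$ lying at one atom $u$, so that they are no longer all equal, and call the result $x'$. Then $f_\nu(u)$ is the only atom of $\Phi(\nu)$ near which $\Phi(J_n(x'))$ has more than one atom. The description is unchanged if $x$ and $x'$ are permuted or repeated. Hence $f_\nu$ depends only on $\nu$.

For arbitrary $x\in O_n$ put $F^n_i(x)=f_{J_n(x)}(x_i)$. The maps $F^n$ are equivariant and commute with $\iota$. To see that they are smooth, take a lift $F$ near $(x,x)\in O_{2n}$ as in Lemma~\ref{extend}. If it maps $D_{i,n+i}$ to $D_{jh}$, then $F_i^n(x')=F_j(x',x')$ for all $x'$ near $x$.

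On $O_n^*$ the continuous map $F^n$ lists the atoms of $\Phi\circ J_n$, so locally it is a lift followed by a permutation. Therefore it satisfies \eqref{P} and \eqref{det}, and $\Phi(J_n(x))=\sum_iw_i\delta_{F_i^n(x)}$ with locally constant weights $w_i$. As $O_n^*$ is connected, the $w_i$ are constant, and by equivariance they all equal $1/n$. These identities extend to $O_n$ by continuity.
\end{proof}

\section{The limit of many atoms}

Let $\beta_0=\bary(\mu)$ and $\Omega=\bary(U)=B_r(\beta_0)\subset\E^k$. For $k=0$ this is a point. Consider the affine submersions
\[
\beta_n=\bary\circ J_n:M^n\to\E^k,\qquad \pi_n:M^n\to\E^k\times M,\quad \pi_n(x)=(\beta_n(x),x_1).
\]
Rescale $\ell_n$ so that $\ell_n(z^n)=1$; this does not affect \eqref{P}. A local diffeomorphism determines the form $\psi$ in \eqref{P}, so Proposition~\ref{lift} gives $\ell_{sn}\circ\iota=\ell_n$.

The next lemma says that the image of one atom depends on the other atoms only through the barycentre.

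\begin{lemma}\label{mean}
There is an affine function $\ell$ on $\E^k$, positive on $\Omega$, such that $\ell_n=\ell\circ\beta_n$ for all $n$. Moreover, $dF_1^n$ vanishes on $\ker d\pi_n$.
\end{lemma}

\begin{proof}
Write $v^{(j)}$ for a vector $v$ placed in the $j$-th factor of $M^n$. The kernel of $d\beta_n$ is spanned by vectors of two kinds: $v^{(j)}-v^{(h)}$ with $v\in\E^k$, and $v^{(j)}$ with $v$ tangent to $M_0$. The kernel of $d\pi_n$ is spanned by those with $j,h\neq1$.

Let $X$ be parallel along a curve in $O_n$. If $d\ell_n(X)$ vanishes at one point, then it vanishes along the curve, and by \eqref{P} the field $\ell_n\,dF^n_1(X)$ is parallel. Since $O_n$ is connected, it suffices to check the vanishing of $d\ell_n$ and $dF_1^n$, for each kind of vector and each choice of indices, at one point.

\emph{Euclidean directions.} Choose a point of $O_n\cap D_{jh}$. The transposition $(jh)$ fixes it and reverses $v^{(j)}-v^{(h)}$. It leaves $\ell_n$ invariant, and also $F_1^n$ if $j,h\ne1$. So the derivatives in question vanish.

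\emph{Directions tangent to $M_0$.} We work at $z^n$. The vector $d\iota(v^{(j)})$ is the sum of the $s$ vectors $v^{(j)},v^{(j+n)},\dots$, and these are interchanged by transpositions fixing $z^{sn}$. Hence
\begin{equation}\label{scale}
d\ell_n(v^{(j)})=s\,d\ell_{sn}(v^{(j)}),\qquad dF_1^n(v^{(j)})=s\,dF_1^{sn}(v^{(j)}),
\end{equation}
the second identity for $j\neq1$.

Let $K_s\subset M_0$ be the open ball of radius $r(sn)^{1/p}$ about the $M_0$-component of $z^n_j$. Varying only this component of $z^{sn}$ embeds $K_s$ affinely in $O_{sn}$. By \eqref{scale}, the affine functions $s(\ell_{sn}-1)$ on $K_s$ have the same $1$-jet at the centre. They therefore define an affine function on $\bigcup_sK_s=M_0$, which is zero by \eqref{noaff}. Thus $d\ell_n(v^{(j)})=0$, and $\ell_{sn}$ is constant on $K_s$.

Let $j\ne1$. It follows that $h_s=F_1^{sn}|_{K_s}$ is affine. Its differential is parallel, so it has norm $O(1/s)$ everywhere by \eqref{scale}. The value $y$ of $h_s$ at the centre does not depend on $s$. On any fixed ball in $M_0$, the maps
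\[
u_s=s\log_y\circ\, h_s,
\]
with values in $T_yN$, are thus defined for large $s$ and satisfy $|\nabla du_s|=O(1/s)$. Their $1$-jet at the centre is independent of $s$. A subsequence converges locally in $C^1$ to a map $u:M_0\to T_yN$ with parallel differential. By \eqref{noaff}, $u$ is constant, and so $dF_1^n(v^{(j)})=du(v)=0$.

We have shown the second claim, and that $\ell_n$ is an affine function of $\beta_n$. This function is independent of $n$ because $\ell_{sn}\circ\iota=\ell_n$. It is positive on $\beta_n(O_n)=\Omega$.
\end{proof}

We regard $\ell$ and $\psi=-d\ell/\ell$ as defined on $\Omega\times M$.

\begin{proposition}\label{G}
There is an $\ell$-affine map $G:\Omega\times M\to N$ such that each $G_\beta=G(\beta,\cdot)$ is an affine local diffeomorphism and
\begin{equation}\label{push}
\Phi(\nu)=(G_{\bary(\nu)})_\#\nu\qquad\text{for all }\nu\in U .
\end{equation}
\end{proposition}

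\begin{proof}
Define an affine section of $\pi_n$ by
\[
\varsigma_n(\beta,x)=(x,z^n_2+v,\dots,z^n_n+v),
\]
where $v\in\E^k$ is chosen so that the barycentre is $\beta$. As $n\to\infty$, we have $v\to\beta-\beta_0$ locally uniformly. So the $\ell$-affine map $G^n=F_1^n\circ\varsigma_n$ is defined on any given compact subset of $\Omega\times M$ once $n$ is large.

By Lemma~\ref{mean}, $F_1^n=G^n\circ\pi_n$ near $z^n$. Since $F_1^{sn}\circ\iota=F_1^n$ and $\pi_{sn}\circ\iota=\pi_n$, all the $G^n$ have the same germ at $(\beta_0,z_1)$. Exhaust $\Omega\times M$ by connected relatively compact open sets. By unique continuation, the germ extends to an $\ell$-affine map $G$ on $\Omega\times M$, and $F_1^n=G\circ\pi_n$ on all of $O_n$. Equivariance gives
\[
F_i^n(x)=G(\beta_n(x),x_i)\qquad\text{for all }i .
\]
This proves \eqref{push} on a dense subset of $U$. Both sides are continuous from $U$ to the weak topology, so \eqref{push} holds everywhere.

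The map $G_\beta$ is affine because $\ell$ is constant on $\{\beta\}\times M$. Choose $x\in O_n\cap D_{12}$ with $\beta_n(x)=\beta$, for instance a translate of a permutation of $z^n$. At this point
\[
dF^n(v^{(1)}-v^{(2)})=(dG_\beta v,-dG_\beta v,0,\dots,0).
\]
Hence the parallel tensor $dG_\beta$ is invertible at $x_1$, and therefore everywhere.
\end{proof}

\begin{remark}
Lemma~\ref{mean} cannot be proved with a single value of $n$. For the flat torus $M=\R^2/\mathbb Z^2$, the map $(s_i,t_i)_i\mapsto(s_i+\sum_jt_j,\,t_i)_i$ is an equivariant affine diffeomorphism of $M^n$ in which every atom influences every other.
\end{remark}

\section{Optimality and the proofs of Theorems A and B}

Local geodesics of finitely supported measures see only the connection of $M$. To recover the metric and the exponent we use measures with infinitely many atoms.

Fix $\beta\in\Omega$. Let $\bar g$ be the pull-back of the metric of $N$ by $G_\beta$. It is parallel, since $G_\beta$ is affine. For $b\in\E^k$ define a vector field $Z_b$ on $M$ by $dG_\beta(Z_b)=dG(b,0)$. Equation \eqref{P} gives
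\begin{equation}\label{Z}
\nabla Z_b=\psi(b)\Id .
\end{equation}
We also note that for any compactly supported probability measure $\sigma$ and small $\epsilon>0$, there is a translate $\mu'$ of $\mu$ such that
\begin{equation}\label{mix}
\nu=(1-\epsilon)\mu'+\epsilon\sigma\in U\qquad\text{and}\qquad\bary(\nu)=\beta .
\end{equation}

\begin{lemma}\label{loop}
Let $K\subsetneq M$ be compact and let $X$ be a vector field on $K$. Assume either that $X=0$, or that $K$ is a small ball and $|X|^{p-2}X=\nabla\varphi$, with $\varphi$ smooth, convex and without critical points near $K$. Let $b\in\E^k$ and $Y=X+Z_b$. Then the one-form
\[
\omega=|Y|_{\bar g}^{q-2}\,\bar g(Y,\cdot),
\]
taken to be $0$ where $Y=0$, has integral zero over every smooth closed curve in $K$.
\end{lemma}

\begin{proof}
Pick $w\notin K$ and a purely atomic $\sigma$ with support $K\cup\{w\}$, and let $\nu$ be as in \eqref{mix}. Extend $X$ to the finite set $\supp\nu\setminus K$ as follows. It is zero except at $w$, and $X(w)\in\E^k$ is chosen so that the Euclidean component of $X$ has $\nu$-integral $b$. If $X$ vanishes identically, then $b=0$ and there is nothing to prove. Otherwise Lemma~\ref{test}(iii), with a tiny ball about $w$ if $X(w)\ne0$, shows that $\nu_t=\exp(tX)_\#\nu$ is a non-constant geodesic in $U$ for small $t\ge0$. Its barycentre is $\beta+tb$. By \eqref{push} and \eqref{exp},
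\[
\Phi(\nu_t)=(\Gamma_\tau)_\#\nu,\qquad \Gamma_\tau(x)=\exp_{G_\beta(x)}\big(\tau\,dG_\beta(Y)\big),\qquad \tau=\frac{t\,\ell(\beta)}{\ell(\beta+tb)} .
\]

For small $\tau>0$ this curve is a pregeodesic of purely atomic measures. Fix such a $\tau$ and a short compact interval $I$ around it. On a neighbourhood of $I$ the curve is a reparametrized geodesic. Lemma~\ref{cross} describes it by countably many trajectories $\gamma_j$ which do not meet on $I$. For an atom $x$ of $\nu$, the sets $\{\tau'\in I:\Gamma_{\tau'}(x)=\gamma_j(\tau')\}$ form a countable partition of $I$ into closed sets. By Sierpi\'nski's theorem \cite{Sie}, such a partition of a compact interval has only one non-empty member. So $\tau'\mapsto\Gamma_{\tau'}(x)$ is one of the $\gamma_j$. The atoms are dense in $K$, and therefore
\[
\{(\Gamma_\tau(x),\Gamma_{\tau'}(x)):x\in K\}
\]
is cyclically monotone for the cost $d^q$, for every $\tau'\in I$.

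Let $c$ be a smooth closed curve in $K$. Put $y=\Gamma_\tau\circ c$ and $y'=\Gamma_{\tau'}\circ c$, with $\tau'>\tau$ close to $\tau$. For every subdivision $(s_i)$ of the circle,
\[
\sum_i\big(d^q(y(s_{i+1}),y'(s_i))-d^q(y(s_i),y'(s_i))\big)\ge0 .
\]
The function $d^q$ is $C^1$ near the diagonal. Its gradient in the first variable at $(y,y')$ is $-q(\tau'-\tau)^{q-1}|\partial_\tau\Gamma|^{q-2}\partial_\tau\Gamma$. Refining the subdivision and using both orientations of $c$, we obtain
\[
\oint|\partial_\tau\Gamma|^{q-2}\langle\partial_\tau\Gamma,\dot y\rangle\,ds=0 .
\]
Letting $\tau\to0$ gives $\int_c\omega=0$.
\end{proof}

\begin{proposition}\label{hom}
We have $p=q$, and $G_\beta:M\to N$ is a homothety. If $p\neq2$, then $Z_b=0$ for all $b$. If $p=2$, then each $Z_b$ is a gradient field.
\end{proposition}

\begin{proof}
Fix $x\in M$, and identify bilinear forms on $T_xM$ with matrices by means of a $g$-orthonormal basis. For $v\neq0$ let
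\[
H(v)=|v|^{p-2}\Big(\Id+(p-2)\frac{v\otimes v}{|v|^2}\Big)
\]
be the Hessian of $\frac1p|\cdot|^p$ at $v$. Let $\bar H(v)$ be the Hessian of $\frac1q|\cdot|_{\bar g}^q$. Both are positive definite.

Suppose that $v\ne0$ and $v+Z_b(x)\neq0$, and let $S$ be a positive definite symmetric matrix. Choose $\varphi$ with gradient $|v|^{p-2}v$ and Hessian $S$ at $x$, and apply Lemma~\ref{loop} on a sufficiently small ball about $x$. We have $X(x)=v$ and $H(v)\nabla X=S$. Since $\omega$ is closed and $\bar g$ is parallel, \eqref{Z} shows that
\[
\nabla\omega=\bar H(v+Z_b)\big(H(v)^{-1}S+\psi(b)\Id\big)
\]
is symmetric at $x$. Thus $CS$ is symmetric for all $S$, where $C=\bar H(v+Z_b)H(v)^{-1}$. Taking $S=\Id$ shows that $C$ is symmetric. Then $C$ commutes with every $S$, so it is scalar. We have proved that
\begin{equation}\label{prop}
\bar H(v+Z_b)\ \text{ is a positive multiple of }\ H(v).
\end{equation}

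Take $b=0$ and apply both matrices to $v$. This shows that $\bar g(v,\cdot)$ is proportional to $g(v,\cdot)$ for all $v$. Hence $\bar g$ is a multiple of $g$, and the factor is constant because $\bar g$ is parallel. As $m\geq2$, we may compare the eigenvalues on $\R v$ and on $v^\perp$ in \eqref{prop}, and we find $p-1=q-1$.

Since $M$ is complete, $G_\beta$ is a Riemannian covering up to scale. By \eqref{mix}, any two points of $M$ are atoms of a finitely supported measure in $U$ with barycentre $\beta$. So $G_\beta$ is injective by Proposition~\ref{atoms}, and it is a homothety.

If $p\neq2$, then $\R v$ is the eigenspace of the largest eigenvalue of $H(v)$ for $p>2$, and of the smallest for $p<2$. By \eqref{prop}, $v+Z_b(x)\in\R v$ for all $v\ne0$, and so $Z_b(x)=0$. If $p=2$, Lemma~\ref{loop} with $X=0$ shows that $g(Z_b,\cdot)$ has integral zero over every smooth closed curve in $M$. Hence it is exact.
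\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{The local form.} We first determine $\Phi$ on the ball $U$ of Section~\ref{setup}. If $p\ne2$ or $k=0$, then $G_\beta$ does not depend on $\beta$, and we are in case (i).

Let $p=2$ and $0<k<m$. Every homothety of $M$ onto itself is an isometry. Otherwise it or its inverse would contract $M$ to a fixed point, and iterating it would show that $M$ is flat and simply connected. So $\bar g$ does not depend on $\beta$. By \eqref{Z}, its derivative in the direction $b$ is $2\psi(b)\bar g$. Hence $\psi=0$, the map $G$ is affine, and the fields $Z_b$ are parallel gradient fields. By \eqref{noaff}, at $\beta=\beta_0$ we have $Z_b=Lb$ for a linear map $L:\E^k\to\E^k$. Unique continuation gives
\[
G(\beta,x)=f(x+L\beta),\qquad f(x):=G_{\beta_0}(x-L\beta_0).
\]
Thus $\Phi=f_\#\circ\Psi_A$ with $A=\Id+L$. The matrix $A$ is invertible because $\Phi$ is injective on the translates of $\mu$.

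Let $p=2$ and $M=\E^m$. Then we may take $N=\E^m$, and \eqref{P} says that $\ell G$ has vanishing Hessian. Since $G_\beta$ is a homothety, we can write
\[
G(\beta,x)=f\Big(\frac{x-\beta+A\beta+c}{\ell(\beta)}\Big)
\]
with a linear homothety $f$. This is the form \eqref{frac}. The barycentres of the measures in $\Phi(U)$ fill an open set, so the associated endomorphism of $\R^{m+1}$ is invertible.

\emph{Gluing.} Now let $U$ be the original connected set. It is covered by balls as above. Suppose that two of the maps just found, given by $G$ and $G'$, agree on a non-empty open set $U'$. Given $x\in M$, the finitely supported measures $\nu$ with pairwise distinct weights and an atom at $x$ are dense in $U'$. For these, comparing weights gives $G(\bary(\nu),x)=G'(\bary(\nu),x)$. Hence $G=G'$ on $\bary(U')\times M$. The explicit formulas show that the two maps then have the same natural domain and agree on it. By connectedness, a single formula describes $\Phi$ on all of $U$.

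\emph{The converse.} Push-forwards by homotheties are clearly projective. So is $\Psi_A$, by \eqref{split}, because the geodesics of a product are the pairs of geodesics of its factors.

A geodesic in $\Prob_2(\E^m)$ consists of the laws of $(1-t)\xi_0+t\xi_1$ for an optimally coupled pair of random vectors. Let $\lambda_i>0$ be the value of $\ell$ at the mean of $\xi_i$. The map \eqref{frac} takes this curve to the laws of
\[
\frac{(1-t)\lambda_0\,\xi_0'+t\lambda_1\,\xi_1'}{(1-t)\lambda_0+t\lambda_1},
\]
where $\xi_i'$ arises from $\xi_i$ by a translation and a positive dilation. These operations preserve optimality for $p=2$, so the image is a reparametrized geodesic. The inverse of \eqref{frac} is the fractional linear map of the inverse matrix. Hence \eqref{frac} is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
An isometry is projective, so Theorem~\ref{B} applies. Let $\lambda$ be the ratio of $f$. In case (iii), distances between measures with the same barycentre $\beta$ are multiplied by $\lambda/\ell(\beta)$. Hence $\ell$ is constant, and after absorbing $\ell$ and $c$ into $f$ we have $\Psi=\Psi_A$. In every case, comparing measures with the same barycentre now gives $\lambda=1$. For $p=2$, comparing translates of one measure gives $A\in O(k)$. So the formula defines a global isometry. Any other isometric extension has the same form, by the case $U=\Prob_p(M)$, and agrees with this one by the gluing argument above.
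\end{proof}

\begin{remark}\label{line}
Quantile functions identify $\Prob_p(\E^1)$ with the convex cone of non-decreasing functions in $L^p(0,1)$, whose geodesics are the linear segments. Composition with any increasing bi-Lipschitz homeomorphism of $(0,1)$ is a projective transformation of this cone. So Theorem~\ref{B} needs the assumption $\dim M\ge2$.
\end{remark}

\section{Curvature and the proof of Theorem C}

Let $M,N,\mu,\nu$ and $T$ be as in Theorem~\ref{C}. We regard $T$ as a map on $C^\infty(M)$ which annihilates the constants and whose values are defined up to constants. For an arbitrary pair, the expression \eqref{curv} is the sectional curvature times the Gram determinant, so $T$ preserves it.

We use two standard facts about classical pseudodifferential operators on a closed manifold; see \cite{See}. The \emph{essential norm} of an operator of order zero, that is, its distance from the compact operators on $L^2$, is the maximum of the norm of its principal symbol. If a differential operator $L$ has injective symbol, then $\ker L$ is finite-dimensional, and the orthogonal projection $L(L^*L)^{-1}L^*$ onto the closure of its range has order zero. The symbol of this projection is the orthogonal projection onto the range of the symbol of $L$. The idea of recovering a manifold from an algebra of such operators is classical; compare \cite{DS}.

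For a unit vector $\xi\in T_xM$, define a symmetric bilinear form on $C^\infty(M)$ by
\[
\sigma_\xi(\varphi,\chi)=\langle R(\nabla\varphi,\xi)\xi,\nabla\chi\rangle+3\big\langle(\nabla_\xi\nabla\varphi)^\perp,(\nabla_\xi\nabla\chi)^\perp\big\rangle,
\]
where $\perp$ denotes the component orthogonal to $\xi$. Let $\mathcal S_x$ be the set of these forms for fixed $x$, and give $\mathcal S_M=\bigcup_x\mathcal S_x$ the topology of pointwise convergence. As $\dim M\ge2$, the form $\sigma_\xi$ is non-zero. It depends only on $2$-jets at $x$, so it determines its \emph{base point} $x$. The space $\mathcal S_M$ is a Hausdorff quotient of the compact unit tangent bundle. Hence the base point map is continuous, and its fibres $\mathcal S_x$ are connected.

The gradient and the Hessian at $x$ can be prescribed independently. So the common kernel $\mathcal N_x$ of the forms in $\mathcal S_x$ consists of the functions $\varphi$ such that
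\begin{equation}\label{null}
\nabla^2\varphi(x)\in\R\Id\qquad\text{and}\qquad R(\nabla\varphi,\xi)\xi=0\ \text{ for all }\xi\in T_xM .
\end{equation}

\begin{lemma}\label{symbol}
Pull-back by $T$ maps $\mathcal S_N$ homeomorphically onto $\mathcal S_M$.
\end{lemma}

\begin{proof}
Let $R_\varphi(v)=R(v,\nabla\varphi)\nabla\varphi$ and $H_\varphi=\nabla^2\varphi$. By \eqref{curv}, $K_\mu(\varphi,\cdot)$ is the quadratic form of the bounded self-adjoint \emph{Jacobi operator}
\[
\mathcal R_\varphi=\Pi\big(R_\varphi+3H_\varphi(1-\Pi)H_\varphi\big)\Pi
\]
on the range of $\Pi$, which is the completion of $T_\mu$. The map $T$ extends to a unitary operator between the completions, and it conjugates $\mathcal R_\varphi$ to $\mathcal R_{T\varphi}$.

The symbol of $\Pi$ at $\xi$ is the projection $\pi_\xi$ onto $\R\xi$. So the symbol of $\mathcal R_\varphi$ is $\sigma_\xi(\varphi,\varphi)\,\pi_\xi$. Let $P$ be a real polynomial, with a fixed order of the factors in each monomial. On the range of $\Pi$, the essential norm of $P(\mathcal R_{\varphi_1},\dots,\mathcal R_{\varphi_l})$ is then
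\[
\max_{\sigma\in\mathcal S_M}\big|P\big(\sigma(\varphi_1,\varphi_1),\dots,\sigma(\varphi_l,\varphi_l)\big)\big| .
\]
Unitary conjugation preserves essential norms. So this maximum is unchanged if $\mathcal S_M$ is replaced by $T^*\mathcal S_N$. By the Stone--Weierstrass theorem, applied on their union, these two compact sets of forms coincide. Finally, $T^*$ is continuous and injective.
\end{proof}

\begin{lemma}\label{base}
There is a diffeomorphism $f:M\to N$ with $T^*\mathcal S_{f(x)}=\mathcal S_x$ for all $x$.
\end{lemma}

\begin{proof}
Jets at distinct points are independent. Hence a subset of $\mathcal S_M$ has a common kernel of finite codimension exactly when it has finitely many base points. So the connected set $T^*\mathcal S_y$ has a single base point, for each $y\in N$. The same holds for $T^{-1}$. Thus $T^*$ maps fibres onto fibres and induces a homeomorphism $f$.

Fix $y_0=f(x_0)$ and a smooth unit vector field $\eta$ near $y_0$. Write $T^*\sigma_{\eta(y_0)}=\sigma_\xi$. Choose $\chi$ with $d\chi(x_0)=0$ and $w:=(\nabla_\xi\nabla\chi)^\perp\ne0$. For $u\in C^\infty(M)$, the function
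\[
\Theta(y,a)=\sigma_{\eta(y)}\big(T((u-a)^3),T\chi\big),\qquad a\in\R,
\]
is smooth. It vanishes for $a=u(f^{-1}(y))$, since then $(u-a)^3$ has zero $2$-jet at $f^{-1}(y)$. At $(y,a)=(y_0,u(x_0))$ we have
\[
\partial_a\Theta=-3\,\sigma_\xi\big((u-a)^2,\chi\big)=-18\,du(\xi)\,du(w).
\]
If this is non-zero, the implicit function theorem shows that the continuous function $u\circ f^{-1}$ is smooth near $y_0$. There is a coordinate system at $x_0$ consisting of such functions $u$. So $f^{-1}$ is smoo. By symmetry, so is $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Identify $N$ with $M$ by means of $f$, and mark the objects belonging to $N$ by a bar. Let $m=\dim M$, and let $L$ be the trace-free Hessian of $\bar g$. Up to sign, its symbol is $s(\xi)=\xi\otimes\xi-\frac1m|\xi|_{\bar g}^2\,\bar g$, which is non-zero for $\xi\ne0$.

\emph{$T$ is a multiplication operator up to finite rank.} By Lemma~\ref{base}, $T$ maps $\mathcal N_x$ to $\bar{\mathcal N}_x$. By \eqref{null}, $LT\varphi(x)=0$ whenever the $2$-jet of $\varphi$ at $x$ vanishes. Since $LT$ takes smooth functions to smooth sections, it is a differential operator of order at most two with smooth coefficients.

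Consider any differential operator $\mathcal A$ of order at most $j\le2$ whose range lies in the range of $L$. Composing it with the projection onto that range does not change it. So its symbol of order $j$ has the form $\alpha(\xi)=t(\xi)s(\xi)$ with a scalar function $t$. In a $\bar g$-orthonormal basis this gives the polynomial identity
\[
\alpha_{12}\cdot(\xi_1^2-\xi_2^2)=(\alpha_{11}-\alpha_{22})\cdot\xi_1\xi_2 .
\]
Thus $\xi_1\xi_2$ divides $\alpha_{12}$. It follows that $t$ is independent of $\xi$ if $j=2$, and that $\alpha=0$ if $j<2$.

Applied to $LT$, this yields $t\in C^\infty(M)$ such that $\varphi\mapsto L(T\varphi-t\varphi)$ has order at most one. Two further applications show that this operator is zero. Hence
\[
T\varphi=t\varphi+\kappa(\varphi),
\]
where $\kappa$ takes values in the finite-dimensional space $\ker L/\R$. Because $T$ preserves the Dirichlet norm, $\kappa$ is continuous for the $H^1$-norm on $C^\infty(M)$.

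\emph{The finite rank part vanishes.} Fix $x$. As $m\ge2$, points have zero capacity, so the smooth functions vanishing near $x$ are $H^1$-dense. Therefore every $u$ in the range of $\kappa$ equals $\kappa(\varphi)$ for such a function $\varphi$. Then $u=T\varphi$ near $x$, and so $u\in\bar{\mathcal N}_x$. This holds for all $x$. By \eqref{null} and Bochner's formula, with integrals taken against the volume of $\bar g$,
\[
\int(\bar\Delta u)^2=\int\Big(|\bar\nabla^2u|^2+\overline{\Ric}(\bar\nabla u,\bar\nabla u)\Big)=\frac1m\int(\bar\Delta u)^2 .
\]
So $u$ is harmonic, hence constant, and $\kappa=0$. Taking $\varphi=1$ shows that $t$ is constant.

\emph{Conclusion.} We now have $t^2\int|d\varphi|^2_{\bar g}\,d\nu=\int|d\varphi|^2_g\,d\mu$ for all $\varphi$. Comparing principal symbols gives $\bar g=\lambda^2g$ and $t^2\nu=\lambda^2\mu$ for a positive function $\lambda$. Let $\varphi$ have a critical point at $x$ with non-scalar Hessian. The maximum of $\sigma(\varphi,\varphi)$ over $\mathcal S_x$ is positive, and the maximum of $\bar\sigma(t\varphi,t\varphi)$ over $\bar{\mathcal S}_x$ is $t^2\lambda(x)^{-4}$ times as large. The two maxima are equal by Lemma~\ref{base}. So $\lambda^4=t^2$, and $\lambda$ is constant. As $\mu$ and $\nu$ are probability measures, also $\lambda^2=t^2$. Hence $\lambda=1$, $t=\pm1$ and $\nu=\mu$.
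\end{proof}

\begin{thebibliography}{BSTV26}

\bibitem[BK16]{BK} J.~Bertrand and B.~Kloeckner, \emph{A geometric study of Wasserstein spaces: isometric rigidity in negative curvature}, Int. Math. Res. Not. IMRN (2016), 1368--1386.

\bibitem[Bri65]{Bri} F.~Brickell, \emph{On the differentiability of affine and projective transformations}, Proc. Amer. Math. Soc. 16 (1965), 567--574.

\bibitem[BSTV25]{BSTV1} Z.~M. Balogh, E.~Str\"oher, T.~Titkos and D.~Virosztek, \emph{Wasserstein rigidity over $\R^n$ with smooth norms}, arXiv:2511.03640.

\bibitem[BSTV26]{BSTV2} Z.~M. Balogh, E.~Str\"oher, T.~Titkos and D.~Virosztek, \emph{A generic $p$-Wasserstein space is isometrically rigid}, arXiv:2611.19372.

\bibitem[CGKS24]{CGKS} M.~Che, F.~Galaz-Garc\'ia, M.~Kerin and J.~Santos-Rodr\'iguez, \emph{Isometric rigidity of metric constructions with respect to Wasserstein spaces}, arXiv:2410.14648.

\bibitem[DS76]{DS} J.~J. Duistermaat and I.~M. Singer, \emph{Order-preserving isomorphisms between algebras of pseudo-differential operators}, Comm. Pure Appl. Math. 29 (1976), 39--47.

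\bibitem[Eis26]{Eis} L.~P. Eisenhart, \emph{Riemannian Geometry}, Princeton University Press, 1926.

\bibitem[GTV22]{GTV1} G.~P. Geh\'er, T.~Titkos and D.~Virosztek, \emph{The isometry group of Wasserstein spaces: the Hilbertian case}, J. Lond. Math. Soc. (2) 106 (2022), 3865--3894.

\bibitem[GTV23]{GTV2} G.~P. Geh\'er, T.~Titkos and D.~Virosztek, \emph{Isometric rigidity of Wasserstein tori and spheres}, Mathematika 69 (2023), 20--32.

\bibitem[Klo10]{Klo} B.~Kloeckner, \emph{A geometric study of Wasserstein spaces: Euclidean spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 297--323.

\bibitem[Len26]{Len} D.~Lenze, \emph{Rigidity of Wasserstein spaces over Riemannian manifolds}, arXiv:2606.21986.

\bibitem[Lot08]{Lott} J.~Lott, \emph{Some geometric calculations on Wasserstein space}, Comm. Math. Phys. 277 (2008), 423--437.

\bibitem[Man72]{Man} P.~Mankiewicz, \emph{On extension of isometries in normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 20 (1972), 367--371.

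\bibitem[Mat07]{Mat} V.~S. Matveev, \emph{Proof of the projective Lichnerowicz--Obata conjecture}, J. Differential Geom. 75 (2007), 459--502.

\bibitem[Ott01]{Otto} F.~Otto, \emph{The geometry of dissipative evolution equations: the porous medium equation}, Comm. Partial Differential Equations 26 (2001), 101--174.

\bibitem[San22]{San} J.~Santos-Rodr\'iguez, \emph{On isometries of compact $L^p$-Wasserstein spaces}, Adv. Math. 409 (2022); arXiv:2102.08725.

\bibitem[See65]{See} R.~T. Seeley, \emph{Integro-differential operators on vector bundles}, Trans. Amer. Math. Soc. 117 (1965), 167--204.

\bibitem[Sie18]{Sie} W.~Sierpi\'nski, \emph{Un th\'eor\`eme sur les continus}, T\^ohoku Math. J. 13 (1918), 300--303.

\bibitem[Vil09]{Vil} C.~Villani, \emph{Optimal Transport: Old and New}, Grundlehren der mathematischen Wissenschaften 338, Springer, 2009.

\end{thebibliography}

\end{document}
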